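\documentclass[a4paper,12pt]{report}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The image of the Torelli map for logarithmic sheaves of hypersurface arrangements in positive characteristic}
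\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\chapter{Introduction}

Let $X$ be a normal projective variety of dimension $n\geq 2$ over an algebraically closed field $k$. An \emph{arrangement} $\cD$ on $X$ is a finite set of irreducible hypersurfaces. The vector fields tangent to all of them form a sheaf, whose dual $\Omega^1_X(\log\cD)$ is the \emph{logarithmic sheaf} of Deligne \cite{De} and Saito \cite{Sa}. It is reflexive of rank $n$, and it is a vector bundle when $X$ is smooth and $\cD$ has normal crossings. There are two basic questions about the \emph{Torelli map}
\begin{equation}\label{eq:map}
\cD\longmapsto \Omega^1_X(\log\cD).
\end{equation}
The Torelli problem concerns its fibres. The other question, which is the analogue of the Schottky problem for Jacobians, concerns its image: which sheaves are logarithmic? Since a logarithmic sheaf contains the regular $1$-forms, it cannot be too negative, so we ask this up to a twist by a line bundle.

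Much is known about the fibres over the complex numbers. For hyperplanes with normal crossings in $\PP^n$, Dolgachev and Kapranov in 1993 \cite{DK} and Vall\`es in 2000 \cite{V} showed that $n+3$ or more hyperplanes are determined by their bundle, except when they lie on a rational normal curve of the dual space. In the exceptional case one gets a bundle of Schwarzenberger \cite{Sch}. Faenzi, Matei and Vall\`es \cite{FMV} treated a variant of the problem for arbitrary hyperplanes, and Ueda and Yoshinaga \cite{UY} settled the case of one smooth hypersurface. Angelini \cite{An1,An2} proved generic injectivity for many hypersurfaces of higher degree, and found that pairs of quadrics give a further exception, governed by the pencil of dual quadrics. Other ambient varieties are considered in \cite{BHM}, and singular hypersurfaces in \cite{Di,FM}.

The literature on the image deals with special sheaves. In \cite{An1} the bundles of some small arrangements of lines and conics are matched with moduli spaces of bundles on $\PP^2$; for instance, pairs of conics correspond to $\mathbf{M}_{\PP^2}(-1,3)$. Direct sums of line bundles correspond to \emph{free divisors}. Their construction is a subject of its own, and it often proceeds by adding components to a suitable divisor \cite{BC,MS,V2}.

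In this paper we determine the image of (\ref{eq:map}), up to twist, for every $X$ in positive characteristic. There is no obstruction beyond reflexivity and rank, and a single hypersurface is always enough.

\begin{maintheorem}
Suppose that $k$ has characteristic $p>0$. Let $F$ be any reflexive sheaf of rank $n$ on $X$, let $L$ be an ample line bundle and let $\cD_0$ be any arrangement, possibly empty. For every sufficiently large integer $t$ there is an irreducible hypersurface $\Delta\notin\cD_0$ such that
$$\Omega^1_X(\log(\cD_0\cup\{\Delta\}))\cong F\otimes L^{t}.$$
\end{maintheorem}

Thus every vector bundle of rank $n$ on $X$ is logarithmic up to twist, and every arrangement becomes free after one more hypersurface is added. Moreover $\Delta$ is very far from unique: it moves in a family whose dimension is a fixed positive fraction of the dimension of its complete linear system.

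The proof starts from the exceptional case of Dolgachev and Kapranov. In affine coordinates $c_1,\dots,c_n$, the hyperplanes on a rational normal curve are
$$\lambda^n+c_1\lambda^{n-1}+\dots+c_n=0,\qquad \lambda\in k.$$
The logarithmic poles along all of them are produced by the resolvent $(\lambda-Y)^{-1}$ of one operator $Y$ on rational $1$-forms. This uses only that $dc_1,\dots,dc_n$ are independent and that $d\lambda=0$. In characteristic $p$ we can therefore work on any variety and take for $\lambda$ the $p$-th power of a rational function. By choosing its zeros and poles we can modify a sheaf through $Y$ along one prescribed hypersurface, at the cost of new logarithmic poles elsewhere. Finally, the operators $Y$ generate the whole general linear group.

Some ingredients come from elsewhere. The operator $Y$ is the companion normal form of a Nijenhuis operator, see \cite{BKM}. Adding $p$-th powers in order to change a function without changing its differential is a device of Abhyankar \cite{Ab}, which Kedlaya \cite{Ke} used to construct \'etale covers of affine spaces. A statement of similar shape, for the Tschirnhausen bundles of covers of a curve, is due to Deopurkar and Patel \cite{DP}. Our use of $p$-th powers is essential, and we prove nothing in characteristic zero.

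Chapter 2 fixes the language of lattices. In chapter 3 we study the operators $Y$ (lemma~\ref{l:resolvent}, proposition~\ref{p:group}). Chapter 4 contains the main results, first with many hypersurfaces (theorem~\ref{t:many}) and then with one (theorem~\ref{t:main}). Chapter 5 gives consequences for free arrangements and for modules of derivations, and ends with a remark on finite fields.

\chapter{Preliminaries}

From now on $k$ is algebraically closed of characteristic $p>0$, and $X$ is an irreducible normal projective variety of dimension $n\geq 2$ over $k$. We write $K$ for its function field and $\Omega_K=\Omega_{K/k}$ for the $n$-dimensional $K$-vector space of rational $1$-forms. A \emph{hypersurface} is always an irreducible closed subset of codimension one.

\section{Reflexive sheaves and lattices}

The local ring $\cO_\Gamma$ of $X$ at the generic point of a hypersurface $\Gamma$ is a discrete valuation ring, with maximal ideal $\mm_\Gamma$ and valuation $v_\Gamma$. We will use \emph{weak approximation}: given distinct hypersurfaces $\Gamma_1,\dots,\Gamma_s$, functions $f_1,\dots,f_s\in K$ and an integer $N$, there is $f\in K$ with $v_{\Gamma_i}(f-f_i)\geq N$ for all $i$.

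\begin{definition}
A \emph{lattice at $\Gamma$} is a finitely generated $\cO_\Gamma$-submodule of $\Omega_K$ which spans $\Omega_K$ over $K$.
\end{definition}

Lattices are free of rank $n$, so $\GL(\Omega_K)$ acts transitively on the lattices at $\Gamma$.

\begin{remark}\label{r:small}
Let $\Lambda$ be a lattice at $\Gamma$ and let $Q$ be an endomorphism of $\Omega_K$ with $Q\Lambda\subset\mm_\Gamma\Lambda$. Then $\det(1+Q)$ is a unit of $\cO_\Gamma$, so $(1+Q)\Lambda=\Lambda$.
\end{remark}

A reflexive sheaf of rank $n$ on $X$ is isomorphic to a subsheaf $M$ of the constant sheaf $\Omega_K$. The stalk $M_\Gamma$ at the generic point of $\Gamma$ is then a lattice. These stalks determine $M$: by \cite[Proposition 1.6]{Ha}, for every non-empty open set $U$ we have
$$M(U)=\bigcap_{\Gamma\cap U\neq\emptyset}M_\Gamma .$$
Two such subsheaves have the same stalk at all but finitely many $\Gamma$.

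\section{Logarithmic sheaves}

Both $X$ and $\Gamma$ are smooth at a general point of $\Gamma$. Hence $\Omega_\Gamma:=\Omega_{\cO_\Gamma/k}$ is a lattice, and it has a basis $dz_1,\dots,dz_n$ with $z_i\in\cO_\Gamma$ and $\mm_\Gamma=(z_n)$. We call such $z_1,\dots,z_n$ \emph{local coordinates at $\Gamma$}. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
d(\mm_\Gamma^2)\subset\mm_\Gamma\Omega_\Gamma .
\end{equation}
The lattice
$$\Omega^{\log}_\Gamma=\Omega_\Gamma+\cO_\Gamma\,\frac{d\pi}{\pi}$$
does not depend on the generator $\pi$ of $\mm_\Gamma$, and $\Omega^{\log}_\Gamma/\Omega_\Gamma$ has length one.

\begin{definition}
Let $\cD$ be an arrangement, and let $\cI_\cD$ be the ideal sheaf of the reduced union of its members. We denote by $\mathcal{T}_X(-\log\cD)$ the sheaf of $k$-derivations $\theta$ of $\cO_X$ with $\theta(\cI_\cD)\subset\cI_\cD$. Its dual is the \emph{logarithmic sheaf} $\Omega^1_X(\log\cD)$.
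\end{definition}

\begin{remark}\label{r:stalks}
Since $X$ is normal, a derivation of $K$ preserves $\cO_X$ and $\cI_\cD$ as soon as it does so in codimension one. So both sheaves are reflexive, and each is the dual of the other. At $\Gamma\in\cD$ the first one has the basis $\partial_1,\dots,\partial_{n-1},z_n\partial_n$. Thus $\Omega^1_X(\log\cD)$ is the reflexive subsheaf of $\Omega_K$ with stalk $\Omega^{\log}_\Gamma$ for $\Gamma\in\cD$ and stalk $\Omega_\Gamma$ for $\Gamma\notin\cD$.
\end{remark}

\section{Rational coordinates}

\begin{definition}
We call $c=(c_1,\dots,c_n)\in K^n$ a system of \emph{rational coordinates} if $dc_1,\dots,dc_n$ is a basis of $\Omega_K$. A hypersurface $\Gamma$ is \emph{regular for $c$} if all $c_i$ lie in $\cO_\Gamma$ and $dc_1,\dots,dc_n$ is a basis of $\Omega_\Gamma$.
\end{definition}

All but finitely many hypersurfaces are regular for a given $c$.

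\begin{remark}\label{r:pbasis}
Let $K^p$ be the subfield of $p$-th powers. It contains $k$, and $d$ is $K^p$-linear. Rational coordinates form a $p$-basis of $K$ \cite[Theorem 26.5]{Ma}, so $K=K^p[c_1,\dots,c_n]$. In particular $dz=0$ exactly when $z\in K^p$, and every $z\notin K^p$ is the first member of a system of rational coordinates.
\end{remark}

\chapter{Companion operators}

\section{The resolvent and logarithmic poles}

\begin{definition}
Let $c$ be a system of rational coordinates. Its \emph{companion operator} is the $K$-linear endomorphism $Y_c$ of $\Omega_K$ given by
$$Y_c(dc_i)=dc_{i+1}-c_i\,dc_1,\qquad i=1,\dots,n,$$
where $dc_{n+1}=0$.
\end{definition}

The matrix of $Y_c$ is a companion matrix, with characteristic polynomial
$$\chi_c(T)=T^n+c_1T^{n-1}+\dots+c_n .$$
Since $c_n\neq0$, the operator $Y_c$ is invertible. Put $\eta(T)=\sum_{i=1}^nT^{n-i}dc_i$. Then
\begin{equation}\label{eq:identity}
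(T-Y_c)\,\eta(T)=T^n\,dc_1+\sum_{i=1}^nc_iT^{n-i}\,dc_1=\chi_c(T)\,dc_1 .
\end{equation}

\begin{lemma}\label{l:resolvent}
Let $\lambda\in K^p$. Then $\lambda-Y_c$ is invertible. If $\Gamma$ is regular for $c$ and $\lambda\in\cO_\Gamma$, then $v_\Gamma(\chi_c(\lambda))$ is $0$ or $1$, and
$$(\lambda-Y_c)^{-1}\,\Omega_\Gamma=
\begin{cases}
\Omega_\Gamma & \text{if } v_\Gamma(\chi_c(\lambda))=0,\\
\Omega^{\log}_\Gamma & \text{if } v_\Gamma(\chi_c(\lambda))=1.
\end{cases}$$
\end{lemma}

\begin{proof}
Let $f=\chi_c(\lambda)=\det(\lambda-Y_c)$. Since $d\lambda=0$, we have $df=\eta(\lambda)$. The coefficient of $dc_n$ in this form is $1$, so $f\neq0$.

Now let $\Gamma$ be as in the statement. For the same reason $df\notin\mm_\Gamma\Omega_\Gamma$, so $v_\Gamma(f)\leq1$ by (\ref{eq:leibniz}). The operator $\lambda-Y_c$ maps $\Omega_\Gamma$ into itself. Hence $\Lambda=(\lambda-Y_c)^{-1}\Omega_\Gamma$ contains $\Omega_\Gamma$, with quotient of length $v_\Gamma(f)$. This settles the first case. In the second case $f$ generates $\mm_\Gamma$, and (\ref{eq:identity}) gives
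$$\frac{df}{f}=(\lambda-Y_c)^{-1}dc_1\in\Lambda .$$
So $\Omega^{\log}_\Gamma\subset\Lambda$, and equality follows by comparing lengths.
\end{proof}

\begin{example}
Let $c_1,c_2$ be affine coordinates on $\PP^2$, let $\lambda=w^p$ with $w\in k[c_1,c_2]$, and let $f=w^{2p}+c_1w^p+c_2$. If $w$ is constant, we get the lines parametrized by a conic of the dual plane, as in the Schwarzenberger case. If $w$ has degree $m\geq1$, we get a curve of degree $2pm$. The vector fields
$$\theta_1=\partial_1-w^p\partial_2,\qquad \theta_2=(w^p+c_1)\partial_1+c_2\partial_2$$
have degree $pm$ and determinant $f$, and they satisfy $\theta_1f=0$ and $\theta_2f=f$. So this curve together with the line at infinity has logarithmic bundle $\cO_{\PP^2}(pm-1)^2$. Up to twist, this is the bundle of the line at infinity alone.
\end{example}

\section{The group generated by the companion operators}

\begin{lemma}\label{l:split}
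Let $y=(y_1,\dots,y_n)$ be rational coordinates. The operator $P_y$ defined by $P_y(dy_i)=y_i\,dy_i$ is a companion operator.
\end{lemma}

\begin{proof}
Define $c$ by $T^n+c_1T^{n-1}+\dots+c_n=\prod_i(T-y_i)$. Differentiating the coefficients and putting $T=y_i$, we get
$$\eta(y_i)=-\prod_{j\neq i}(y_i-y_j)\,dy_i .$$
The $y_i$ are distinct, so every $dy_i$ lies in the span of $dc_1,\dots,dc_n$. Hence $c$ is a system of rational coordinates. Now (\ref{eq:identity}) with $T=y_i$ gives $(y_i-Y_c)\,dy_i=0$.
\end{proof}

\begin{proposition}\label{p:group}
Every element of $\GL(\Omega_K)$ is a product of companion operators.
\end{proposition}

\begin{proof}
Let $G$ be the set of all products of operators $P_y$. By lemma~\ref{l:split} it is enough to show that $G=\GL(\Omega_K)$. The form $d(1/y_i)$ is a non-zero multiple of $dy_i$, so the inverse of $P_y$ is the operator attached to $(1/y_1,\dots,1/y_n)$. Thus $G$ is a group.

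Fix rational coordinates $y$. For $u\in K^*$, $a\in K$ and $i\neq j$, consider the operators
$$h_i(u):\ dy_i\mapsto u\,dy_i,\qquad\qquad e_{ij}(a):\ dy_i\mapsto dy_i+a\,dy_j,$$
which fix $dy_l$ for all $l\neq i$.

\emph{Diagonal matrices.} Suppose that $dz'$ and $dz''$ are non-zero multiples of $dy_i$. Let $y'$ and $y''$ be obtained from $y$ by replacing $y_i$ with $z'$ and $z''$. Then $P_{y'}P_{y''}^{-1}=h_i(z'/z'')$. We apply this to the pair $(uy_i,\,y_i)$ with $0\neq u\in K^p$, and to the pair $(1+y_i,\,1+1/y_i)$. We obtain
\begin{equation}\label{eq:diag}
h_i(u)\in G\quad\text{for } 0\neq u\in K^p,\qquad\qquad h_i(y_i)\in G .
\end{equation}

\emph{Elementary matrices over $K^p$.} Fix $u\in K^p$ with $u\neq0,1$, and let $b\in K^p$. Replacing $y_i$ with $y_i+by_j$ gives new rational coordinates. By (\ref{eq:diag}) for these coordinates, $G$ contains the operator $h'$ which multiplies $dy_i+b\,dy_j$ by $u$ and fixes $dy_l$ for $l\neq i$. Since
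$$h_i(u)^{-1}h'=e_{ij}\big((u-1)b\big),$$
we get $e_{ij}(a)\in G$ for all $a\in K^p$.

\emph{All elementary matrices.} Let $J=\{a\in K\mid e_{ij}(a)\in G\}$. It is an additive group containing $K^p$. It does not depend on $(i,j)$, because $G$ contains the signed transpositions $e_{rs}(1)e_{sr}(-1)e_{rs}(1)$. From
$$h_i(y_i)^{-1}\,e_{ij}(a)\,h_i(y_i)=e_{ij}(y_ia)$$
we see that $y_iJ\subset J$ for every $i$. So $J\supset K^p[y_1,\dots,y_n]=K$, and $G$ contains $\mathrm{SL}(\Omega_K)$.

\emph{Determinants.} By remark~\ref{r:pbasis}, an element of $K^*$ either lies in $K^p$ or can be taken as $y_1$. In both cases (\ref{eq:diag}) shows that it is the determinant of an element of $G$. Hence $G=\GL(\Omega_K)$.
\end{proof}

\chapter{Arrangements with a prescribed logarithmic sheaf}

In this chapter $L$ is a fixed ample line bundle on $X$, and $(L^n)$ is its top self-intersection number.

\section{One modification}

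The next result lets a companion operator act on finitely many stalks of a sheaf. The isomorphism class changes only by a twist, and the only other effect is the appearance of new logarithmic poles.

\begin{proposition}\label{p:step}
Let $M\subset\Omega_K$ be a reflexive sheaf of rank $n$, let $c$ be rational coordinates, and let $\cA\subset\Sigma$ be finite sets of hypersurfaces. For every sufficiently large $m$ the following holds.
\begin{itemize}
\item[$1)$] There are an arrangement $\cE$, disjoint from $\Sigma$ and such that $M_\Gamma=\Omega_\Gamma$ for $\Gamma\in\cE$, and a reflexive sheaf $M'\subset\Omega_K$ isomorphic to $M\otimes L^{pm}$, with
$$M'_\Gamma=
\begin{cases}
Y_cM_\Gamma & \text{if }\Gamma\in\cA,\\
\Omega^{\log}_\Gamma & \text{if }\Gamma\in\cE,\\
M_\Gamma & \text{otherwise.}
\end{cases}$$
\item[$2)$] If $\chi_c$ is irreducible over $K$, then $\cE$ can be taken to consist of a single hypersurface $\Delta$.
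\item[$3)$] In case $2)$, the possible $\Delta$ include a constructible subset of dimension $(L^n)\,m^n/n!+O(m^{n-1})$ in a complete linear system of dimension $(L^n)\,(pnm)^n/n!+O(m^{n-1})$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Y=Y_c$. Choose a finite set of hypersurfaces $\cS\supset\Sigma$ such that every $\Gamma\notin\cS$ is regular for $c$ and satisfies $v_\Gamma(c_n)=0$ and $M_\Gamma=\Omega_\Gamma$. For such $\Gamma$ we have $Y\Omega_\Gamma=\Omega_\Gamma$. Let $\cB=\cS\setminus\cA$, and let $U$ be the complement in $X$ of the members of $\cS$. Choose $N\geq1$ with
\begin{equation}\label{eq:N}
\mm_\Gamma^N\,Y^{\pm1}M_\Gamma\subset\mm_\Gamma M_\Gamma\qquad\text{for all }\Gamma\in\cS .
\end{equation}
Take $m$ so large that $\cI_\cA^N\otimes L^m$ and $\cI_\cB^N\otimes L^m$ are globally generated, and call $W_\cA$ and $W_\cB$ their spaces of sections. We consider pairs $(\alpha,\gamma)\in W_\cA\times W_\cB$ such that
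\begin{equation}\label{eq:coprime}
\text{there is no hypersurface on which both $\alpha$ and $\gamma$ vanish.}
\end{equation}
This is an open condition, by semicontinuity of fibre dimension. It is also non-empty. Indeed a general $\alpha$ vanishes on finitely many hypersurfaces, none of which is in $\cB$, and then a general $\gamma$ vanishes on none of them.

\medskip
\emph{Proof of $1)$.} Let $(\alpha,\gamma)$ satisfy (\ref{eq:coprime}). Since $L$ is ample, both sections are non-zero. Put $\lambda=-(\gamma/\alpha)^p\in K^p$. For a non-zero rational section $e$ of $L^m$, write $a=\alpha/e$ and $b=\gamma/e$. The operator $a^pY+b^p=a^p(Y-\lambda)$ is invertible by lemma~\ref{l:resolvent}. The formula
$$\Phi(\omega\otimes e^p)=Y\,(a^pY+b^p)^{-1}\,\omega$$
defines a $K$-linear isomorphism $\Phi:\Omega_K\otimes L^{pm}\to\Omega_K$, which does not depend on $e$. Let
$$M'=\Phi(M\otimes L^{pm}).$$
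To compute $M'_\Gamma$, we take for $e$ a generator of $L^m$ at the generic point of $\Gamma$. Then $a,b\in\cO_\Gamma$, at least one of them is a unit, and
$$M'_\Gamma=Y(a^pY+b^p)^{-1}M_\Gamma .$$
There are four cases.
\begin{itemize}
\item If $\Gamma\in\cA$, then $a\in\mm_\Gamma^N$ and $b$ is a unit. By (\ref{eq:N}) and remark~\ref{r:small},
$$M'_\Gamma=Y\big(1+(a/b)^pY\big)^{-1}M_\Gamma=YM_\Gamma .$$
\item If $\Gamma\in\cB$, then $b\in\mm_\Gamma^N$ and $a$ is a unit. In the same way,
$$M'_\Gamma=\big(1+(b/a)^pY^{-1}\big)^{-1}M_\Gamma=M_\Gamma .$$
\item If $\Gamma\notin\cS$ and $a\in\mm_\Gamma$, then $b$ is a unit. Both $Y$ and $a^pY+b^p$ are automorphisms of $\Omega_\Gamma$, so $M'_\Gamma=\Omega_\Gamma$.
\item If $\Gamma\notin\cS$ and $a$ is a unit, then $\lambda\in\cO_\Gamma$ and $M'_\Gamma=(\lambda-Y)^{-1}\Omega_\Gamma$. By lemma~\ref{l:resolvent}, this is $\Omega^{\log}_\Gamma$ when $\chi_c(\lambda)$ vanishes on $\Gamma$, and it is $\Omega_\Gamma$ otherwise.
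\end{itemize}
Consider the rational section
$$f=\det(\alpha^pY+\gamma^p)=(-\alpha^p)^n\chi_c(\lambda)=\gamma^{pn}+\sum_{i=1}^nc_i\,(-\alpha^p)^i\,\gamma^{p(n-i)}$$
of $L^{pnm}$. It is regular on $U$, because $X$ is normal and the $c_i$ have no poles outside $\cS$. We have proved $1)$, where $\cE$ is the set of hypersurfaces $\Gamma\notin\cS$ on which $f$ vanishes. Taking determinants in the four cases, we also get
\begin{equation}\label{eq:div}
\operatorname{div}(f)=\sum_{\Gamma\in\cE}\Gamma+R,\qquad\text{where } R=\sum_{\Gamma\in\cB}v_\Gamma(c_n)\,\Gamma .
\end{equation}

\medskip
\emph{Proof of $2)$.} We use Bertini's irreducibility theorem, which holds in every characteristic \cite[Th\'eor\`emes 6.3 and 6.10]{Jo}: if $Z$ is an irreducible variety and the image of a morphism $Z\to\PP^r$ has dimension at least $2$, then the preimage of a general hyperplane is non-empty and irreducible.

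Let $Z\subset U\times\mathbf{A}^1$ be defined by $\chi_c(T)=0$. It is finite, flat and surjective over $U$, and its generic fibre is the spectrum of a field. So $Z$ is an irreducible variety. Since $k$ is perfect, the sections
$$\alpha^pT+\gamma^p,\qquad (\alpha,\gamma)\in W_\cA\times W_\cB,$$
of the pull-back of $L^{pm}$ to $Z$ form a $k$-vector space. A general pair $(\alpha,\gamma)$ gives a general element of this space. There are no base points, because $W_\cB$ generates $L^m$ on $U$.

For large $m$, the space $W_\cB$ contains the products of one fixed non-zero section with all the sections of a very ample line bundle. Hence the ratios $(\gamma'/\gamma)^p$, with $\gamma,\gamma'\in W_\cB$, generate a field of transcendence degree $n$. So the morphism defined by our linear system has an image of dimension $n\geq2$. By Bertini's theorem, the zero set $Z_{\alpha,\gamma}\subset Z$ of $\alpha^pT+\gamma^p$ is non-empty and irreducible for general $(\alpha,\gamma)$.

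The image of $Z_{\alpha,\gamma}$ in $U$ is the zero set of $f$. Indeed, a point $x$ with $\alpha(x)\neq0$ belongs to either set exactly when $\chi_c(\lambda)$ vanishes at $x$. A point with $\alpha(x)=0$ belongs to either set exactly when $\gamma(x)=0$. So the zero set of $f$ in $U$ is non-empty and irreducible, and $\cE=\{\Delta\}$.

\medskip
\emph{Proof of $3)$.} Fix a general $\alpha$, and let $\gamma$ vary in the dense open subset of $W_\cB$ where the above construction applies. By (\ref{eq:div}), the assignment $\gamma\mapsto\Delta$ is a morphism to the complete linear system of Weil divisors $|pnmL-R|$. The divisor $R$ and the ideal $\cI_\cB^N$ do not depend on $m$. Therefore $W_\cB$ and this linear system have the two dimensions in the statement, and it remains to check that the morphism has finite fibres.

For large $m$ we have $(\Delta\cdot L^{n-1})>m\,(L^n)$, so no non-zero section of $L^m$ vanishes on $\Delta$. Hence $\gamma$ is determined by the class $u$ of $\gamma/\alpha$ in the field $k(\Delta)$. This class satisfies $\chi_c(-u^p)=0$, which leaves at most $n$ possibilities.
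\end{proof}

\section{Many hypersurfaces}

\begin{theorem}\label{t:many}
Let $F$ be a reflexive sheaf of rank $n$ on $X$ and let $\cD_0$ be an arrangement. There are an arrangement $\cD\supset\cD_0$ and an integer $m\geq0$ such that
$$\Omega^1_X(\log\cD)\cong F\otimes L^{pm}.$$
\end{theorem}

\begin{proof}
Identify $F$ with a subsheaf $M\subset\Omega_K$. Let $\Sigma\supset\cD_0$ be a finite set of hypersurfaces outside which $M_\Gamma=\Omega_\Gamma$. For every $\Gamma\in\Sigma$ choose $g_\Gamma\in\GL(\Omega_K)$ such that
$$g_\Gamma M_\Gamma=\Omega^1_X(\log\cD_0)_\Gamma .$$

Fix $\Gamma\in\Sigma$. By proposition~\ref{p:group} we can write $g_\Gamma=Y_s\cdots Y_1$, where each $Y_i$ is a companion operator. Apply part $1)$ of proposition~\ref{p:step}, with $\cA=\{\Gamma\}$, to $Y_1,\dots,Y_s$ in turn, each time starting from the sheaf produced by the previous step. This replaces the stalk $M_\Gamma$ by $g_\Gamma M_\Gamma$ and leaves the other stalks in $\Sigma$ unchanged. Outside $\Sigma$, the only effect is that finitely many stalks $\Omega_{\Gamma'}$ become $\Omega^{\log}_{\Gamma'}$.

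Do this for each $\Gamma\in\Sigma$. We reach a reflexive subsheaf of $\Omega_K$ isomorphic to $F\otimes L^{pm}$, for some $m\geq 0$. Its stalk at any hypersurface $\Gamma$ is either $\Omega_\Gamma$ or $\Omega^{\log}_\Gamma$, and the second case occurs on a finite set $\cD$ containing $\cD_0$. By remark~\ref{r:stalks}, this sheaf is $\Omega^1_X(\log\cD)$.
\end{proof}

\section{One hypersurface}

A last modification removes all the auxiliary hypersurfaces at once and puts a single one in their place.

\begin{theorem}\label{t:main}
Let $X$ be a normal projective variety of dimension $n\geq2$ over an algebraically closed field of characteristic $p>0$. Let $F$ be a reflexive sheaf of rank $n$, let $L$ be an ample line bundle and let $\cD_0$ be an arrangement, possibly empty. For every sufficiently large $t$ there is an irreducible hypersurface $\Delta\notin\cD_0$ such that
$$\Omega^1_X(\log(\cD_0\cup\{\Delta\}))\cong F\otimes L^t .$$
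Moreover, the hypersurfaces with this property include a constructible subset of $|\Delta|$ of dimension
$$\Big(\frac{1}{(pn)^n}+O\Big(\frac1t\Big)\Big)\dim|\Delta|,$$
and $\dim|\Delta|$ grows like a positive multiple of $t^n$.
\end{theorem}

\begin{proof}
It is enough to treat the integers $t$ congruent to a fixed $j\in\{0,\dots,p-1\}$ modulo $p$. Theorem~\ref{t:many}, applied to $F\otimes L^j$, gives $\cD\supset\cD_0$ and $m_0$ with
$$M:=\Omega^1_X(\log\cD)\cong F\otimes L^{j+pm_0}.$$
Let $\cA=\cD\setminus\cD_0$. Choose a non-empty finite set of hypersurfaces $\Sigma\supset\cD$, and one more hypersurface $\Gamma_\infty\notin\Sigma$. For each $\Gamma\in\Sigma$ choose local coordinates $z_1^\Gamma,\dots,z_n^\Gamma$ at $\Gamma$. By weak approximation there are $c_1,\dots,c_n\in K$ such that, for all $i$,
$$c_i-z_i^\Gamma\in\mm_\Gamma^2\quad\text{for }\Gamma\in\Sigma,\qquad\qquad v_{\Gamma_\infty}(c_i)=1 .$$

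Let $\Gamma\in\Sigma$. By (\ref{eq:leibniz}), the forms $dc_i$ and $dz_i^\Gamma$ agree modulo $\mm_\Gamma\Omega_\Gamma$. So $c$ is a system of rational coordinates and $\Gamma$ is regular for it. Since $\chi_c(0)=c_n$ vanishes on $\Gamma$, lemma~\ref{l:resolvent} with $\lambda=0$ gives
\begin{equation}\label{eq:remove}
Y_c\,\Omega^{\log}_\Gamma=\Omega_\Gamma .
\end{equation}
Furthermore $\chi_c$ is irreducible over $K$, by Eisenstein's criterion in $\cO_{\Gamma_\infty}$.

Now apply proposition~\ref{p:step} to $M$, $c$ and $\cA\subset\Sigma$. For every large $m$ we obtain a hypersurface $\Delta\notin\Sigma$ and a sheaf $M'\cong F\otimes L^{j+p(m_0+m)}$. By (\ref{eq:remove}), the stalk of $M'$ is $\Omega^{\log}_\Gamma$ for $\Gamma\in\cD_0\cup\{\Delta\}$, and it is $\Omega_\Gamma$ for all other $\Gamma$. Therefore $M'=\Omega^1_X(\log(\cD_0\cup\{\Delta\}))$. The last assertion is part $3)$ of the same proposition, with $t=j+p(m_0+m)$.
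\end{proof}

\begin{corollary}
For a coherent sheaf $F$ on $X$, these conditions are equivalent:
\begin{itemize}
\item[$1)$] $F$ is reflexive of rank $n$;
\item[$2)$] some twist of $F$ is the logarithmic sheaf of an arrangement;
\item[$3)$] some twist of $F$ is the logarithmic sheaf of infinitely many irreducible hypersurfaces.
\end{itemize}
\end{corollary}

\chapter{Some consequences}

\section{Free arrangements and bundles of smaller rank}

Extending the usual terminology on $\PP^n$, we call an arrangement \emph{free} if its logarithmic sheaf is a direct sum of line bundles. The choice $F=\cO_X^n$ in theorem~\ref{t:main} gives the next result.

\begin{corollary}
For every arrangement $\cD_0$ on $X$, every ample $L$ and every large $t$, there is an irreducible hypersurface $\Delta$ such that
$$\Omega^1_X(\log(\cD_0\cup\{\Delta\}))\cong (L^t)^{\oplus n}.$$
In particular every normal projective variety of dimension at least two in positive characteristic contains irreducible free hypersurfaces.
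\end{corollary}

This sheaf is locally free also at the singular points of $X$, however bad they are.

\begin{corollary}
Let $E$ be a vector bundle of rank $r\leq n$ on $X$. For every large $t$, the bundle $E\otimes L^t$ is a direct summand of the logarithmic bundle of an irreducible hypersurface, with complement $(L^t)^{\oplus(n-r)}$.
\end{corollary}

\begin{proof}
Take $F=E\oplus\cO_X^{n-r}$ and $\cD_0=\emptyset$.
\end{proof}

\section{The affine case}

On an affine variety the twist disappears.

\begin{corollary}
Let $A$ be a normal domain of dimension $n\geq2$, finitely generated over $k$. A finitely generated $A$-module $H$ is isomorphic to
$$\{\theta\in\operatorname{Der}_k(A)\mid\theta(\mathfrak{p})\subset\mathfrak{p}\}$$
for some prime ideal $\mathfrak{p}$ of height one if and only if $H$ is reflexive of rank $n$.
\end{corollary}

\begin{proof}
The condition is necessary by remark~\ref{r:stalks}. Conversely, let $X$ be the normalization of a projective closure of $\operatorname{Spec}A$, and let $L$ be the pull-back of $\cO(1)$. Then $L$ is ample, and it is trivial on $\operatorname{Spec}A$. Extend $H$ to a coherent sheaf on $X$, and let $F$ be the dual of this sheaf. For large $t$, theorem~\ref{t:main} gives infinitely many $\Delta$ with $\Omega^1_X(\log\{\Delta\})\cong F\otimes L^t$. One of them meets $\operatorname{Spec}A$. We take for $\mathfrak{p}$ its ideal, dualize, and restrict to $\operatorname{Spec}A$.
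\end{proof}

\section{Some remarks about the ground field}

\begin{remark}
Theorem~\ref{t:many} holds for integral normal projective varieties over any perfect field of characteristic $p$, finite fields included. Chapters 2 and 3 use only that $k$ is perfect. In the proof of theorem~\ref{t:many} we need part $1)$ of proposition~\ref{p:step} for just one value of $m$ at each step, so it suffices to find one pair satisfying (\ref{eq:coprime}).

By homogeneous prime avoidance in $\bigoplus_{m\geq 0} H^0(X,L^m)$, there is a non-zero section $\alpha_0$ of positive degree which vanishes on the members of $\cA$ and on no member of $\cB$. For the same reason there is a section $\gamma_0$ of positive degree which vanishes on the members of $\cB$ and on no component of $\{\alpha_0=0\}$. Suitable high powers of $\alpha_0$ and $\gamma_0$ have the same degree and form the required pair.
\end{remark}

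\begin{remark}
In characteristic zero, lemma~\ref{l:resolvent} applies only to constant $\lambda$. A constant cannot have a pole along one hypersurface and a zero along another, so the construction of proposition~\ref{p:step} is not available. We do not know whether theorem~\ref{t:many} holds on an arbitrary complex projective variety.
\end{remark}

\end{document}
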